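\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}{Question}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pn}{\operatorname{pn}}
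\newcommand{\reach}{\operatorname{reach}}
\newcommand{\decompose}{\mathtt{decompose}}
\newcommand{\embed}{\mathtt{embed}}

\title{Minor-Free Metrics of Aspect Ratio $\Phi$ Embed into Treewidth
$\Oh(\eps^{-1}\log\Phi)$ with Expected Distortion $1+\eps$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every edge-weighted $K_h$-minor-free graph with $n$ vertices and aspect ratio
$\Phi$ has, for every $\eps>0$, an efficiently samplable embedding into a random graph $H$
such that:
\begin{itemize}[nosep]
\item no distance shrinks, and each distance grows by a factor of at most $1+\eps$ in
expectation;
\item $H$ is a tree or has treewidth at most
$h^{\Oh(1)}\cdot\eps^{-1}\log(2\min\{n,\Phi\})$.
\end{itemize}
In particular, treewidth logarithmic in the aspect ratio suffices however many vertices the
graph has. The best earlier bound was $\Oh_h(\eps^{-1}\log n)$, due to Le. For each fixed
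$h\geq 6$, our bound $\Oh(\eps^{-1}\log\Phi)$ is optimal over the whole range of $\eps$.
The hosts have treedepth $\Oh_h(\eps^{-1}\log(2\min\{n,\Phi\})\log n)$ for $\eps\leq1$. We
show that this is optimal for planar grids, which need pathwidth
$\Omega(\eps^{-1}\log^2 n)$ when $n^{-1/4}\leq\eps\leq1$.
\end{abstract}

\section{Introduction}

A standard way to solve a problem on a metric is to move it to a random tree and solve it
there. On $n$ points this costs an expected distortion of $\Oh(\log n)$~\cite{Bartal,FRT}.
For planar metrics the logarithm cannot be avoided, even if trees are replaced by graphs of
any constant treewidth~\cite{CG}. Approximation schemes need distortion close to $1$, so the
treewidth of the host has to be allowed to grow.

Cohen-Addad, Le, Pilipczuk, and Pilipczuk~\cite{CLPP} showed that it can grow slowly. Let
$\Phi$ denote the \emph{aspect ratio} of a metric: its largest distance divided by its
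smallest positive distance. They embedded minor-free graphs, with expected distortion
$1+\eps$, into graphs of treedepth, and hence treewidth,
\[
\Oh_h\bigl(\eps^{-1}\log^6(n\Phi)\log^2 n\,\log^5(\eps^{-1}n\log(2\Phi))\bigr).
\]
For apex-minor-free graphs, Chang, Cohen-Addad, Conroy, Le, Pilipczuk, and
Pilipczuk~\cite{CCCLPP} lowered the treewidth to $\Oh(\eps^{-1}\log^2\Phi\log(n\Phi))$.
Recently Le~\cite{Le} obtained treewidth $\Oh_h(\eps^{-1}\log n)$ for all $K_h$-minor-free
graphs and $\eps\in(0,1)$, which is optimal as a function of $n$.

These results were modelled on a theorem of Talwar~\cite{Talwar} on doubling metrics, but
they lack one of its features. Talwar's treewidth bound is polynomial in
$\eps^{-1}\log\Phi$ and does not involve the number of points. The lower bounds also point to
$\log\Phi$, because they charge the embedding once per distance scale. The difference matters
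for minor-free graphs. An unweighted planar graph of diameter $\Phi$ can have treewidth
$\Omega(\Phi)$ and arbitrarily many vertices, and then none of the above bounds improves on
the graph itself.

\begin{question}\label{q:main}
Do minor-free metrics embed with expected distortion $1+\eps$ into graphs whose treewidth is
polylogarithmic in $\Phi$ and independent of $n$?
\end{question}

We answer Question~\ref{q:main} positively, with a single logarithm.

\begin{theorem}\label{thm:main}
Let $G$ be a connected edge-weighted $K_h$-minor-free graph with $n\geq2$ vertices and aspect
ratio $\Phi$, and let $\eps>0$. In expected polynomial time one can sample a metric embedding
of $G$ with expected distortion $1+\eps$ whose host has at most $3n$ vertices, together with
a tree decomposition of the host of width at most
\[
\max\bigl\{1,\ h^{\Oh(1)}\cdot\eps^{-1}\log(2\min\{n,\Phi\})\bigr\}.
\]
\end{theorem}

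The width is never asymptotically larger than in~\cite{Le}, and it is smaller whenever
$\Phi=n^{o(1)}$. Unlike the hosts of~\cite{Le}, ours have vertices besides those of $G$. For
$\eps\leq1$ their treedepth, the parameter bounded in~\cite{CLPP}, is
$h^{\Oh(1)}\eps^{-1}\log(2\min\{n,\Phi\})\log n$.

Theorem~\ref{thm:main} follows from a statement whose width and error bounds involve neither
$n$ nor $\Phi$. It says that treewidth $\Oh_h(k)$ divides the error of any ultrametric by $k$.

\begin{theorem}\label{thm:ultra}
Let $G$ be a connected edge-weighted $K_h$-minor-free graph on $n$ vertices, let
$\rho\geq\dist_G$ be an ultrametric on $V(G)$, and let $k\geq1$ be an integer. In expected
polynomial time one can sample a metric embedding $(H,\eta)$ of $G$ with $|V(H)|\leq3n$,
together with a tree decomposition of $H$ of width at most $h^{\Oh(1)}k$, such that
\[
\Exp\,\dist_H(\eta(u),\eta(v))\leq\dist_G(u,v)+\frac{\rho(u,v)}{k}
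\qquad\text{for every edge $uv$ of $G$.}
\]
\end{theorem}

We complement these results with lower bounds, which hold for arbitrary hosts.

\begin{theorem}\label{thm:lower}
There is a constant $c>0$ for which the following holds.
\begin{enumerate}[label=(\alph*),nosep]
\item For all $\eps>0$ and $\Phi\geq10^6$, there is a $K_6$-minor-free graph of aspect ratio
at most $\Phi$ for which expected distortion $1+\eps$ requires hosts of treewidth at least
$c\,\eps^{-1}\log\Phi$.
\item Let $m\geq100$ be a power of $100$ and let $1/m\leq\eps\leq1$. For the unweighted
$m\times m$ grid, expected distortion $1+\eps$ requires hosts of treewidth at least
$c\,\eps^{-1}\log(2\eps m)$, and of pathwidth and treedepth at least
$c\,\eps^{-1}\log^2(2\eps m)$.
\end{enumerate}
\end{theorem}

Part~(a) shows that for fixed $h\geq6$, Theorem~\ref{thm:main} is optimal in $\Phi$ and
$\eps$ jointly. Part~(b) shows that the second logarithm in the treedepth bound cannot be
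removed in general. We do not know whether that bound is tight when $\Phi=n^{o(1)}$, and we
have not optimized the polynomial in $h$.

\paragraph*{Applications.}
When a solution has few edges, rounding makes the aspect ratio small, but it does not reduce
the number of vertices. Theorem~\ref{thm:main} can take advantage of this. As an example,
consider the $q$-MST problem, which asks for a shortest tree on at least $q$ vertices. Dynamic
programming over hosts of treewidth $\Oh_h(\eps^{-1}\log n)$ gives an approximation scheme
with running time $n^{\Oh_h(1/\eps)}$~\cite{Le}. We make the exponent of $n$ independent of
$\eps$.

\begin{corollary}\label{cor:mst}
For $0<\eps\leq1$, the $q$-MST problem on $K_h$-minor-free graphs has a randomized
$(1+\eps)$-approximation algorithm with expected running time
$(q/\eps)^{\Oh_h(1/\eps)}\cdot n^{\Oh(1)}$.
\end{corollary}

\paragraph*{Our techniques.}
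As in~\cite{CLPP,CCCLPP}, we start from a hierarchy of connected clusters and build
separators out of clusters. An edge leaving a cluster of a separator is rerouted through a
nearby vertex, called a portal. The constructions of~\cite{CLPP,CCCLPP,Le} use separators
that are balanced with respect to the number of vertices, and they charge every edge once per
level of the recursion. This is the source of their factor $\log n$.

We do not bound the depth of the recursion at all. Instead, each cluster carries a counter,
its \emph{exposure}, which adds up its probabilities of having been put in a separator. When
the exposure reaches $1/k$, the cluster is retired and its children are used in its place.
This is a fractional form of the cut packing of~\cite{CLPP}, with the difference that the
counters persist through the recursion. Thus every cluster is used with total probability
$\Oh(1/k)$. Retired clusters make later separators larger, so we must keep their number in
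each subproblem at $\Oh_h(k^2)$. We use random separators whose vector of marginal
probabilities has Euclidean norm $\Oh_h(1)$, and we balance them with respect to the
\emph{squares of the exposures}. A step then multiplies the norm of the exposure vector by a
constant smaller than $1$ and adds $\Oh_h(1)$ to it, so the norm stays bounded.

These separators may contain arbitrarily many clusters. However, a cluster may use any vertex
of its parent as its portal, so clusters can share portals. Our separators are level sets of
a map to the line, and this lets us show that $\Oh_h(k)$ portals suffice for each of them.

We arrive at a tree decomposition in which every bag, taken alone, needs few portals. A
cluster lies in many bags, and we cannot afford to move its portal from one bag to the next.
A partition theorem of Illingworth, Scott, and Wood~\cite{ISW} lets us fix one portal per
cluster at the cost of a factor $h$ in the width.

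\paragraph*{Further related work.}
For additive error $\eps$ times the diameter, planar graphs embed into treewidth polynomial
in $1/\eps$ and independent of $n$~\cite{CCLMST}; see~\cite{FKS,FL} for earlier bounds.
Turning this into a multiplicative guarantee costs a factor polynomial in $\Phi$. Vertex
lengths of small Euclidean norm were used to find separators by Biswal, Lee, and
Rao~\cite{BLR}, and rounding through the line goes back to Rabinovich~\cite{Rab} and to
Feige, Hajiaghayi, and Lee~\cite{FHL}. Lemma~\ref{lem:intervals} is a variant of their
arguments. Our hierarchy is built by repeated contraction of stars, an idea used in
distributed algorithms for planar graphs~\cite{CHW}. The lower bounds refine the
scale-by-scale counting on grids of~\cite{AKPW,CG}.

\paragraph*{Organization.}
Section~\ref{sec:prelim} collects known tools. Section~\ref{sec:part} builds the hierarchy,
and Section~\ref{sec:tw} contains the main argument. Theorems~\ref{thm:main}
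and~\ref{thm:ultra} are proved in Section~\ref{sec:embed}, Theorem~\ref{thm:lower} in
Section~\ref{sec:lower}, and Corollary~\ref{cor:mst} in Section~\ref{sec:app}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $h\geq3$. For a real function $f$ on a finite set, we write
$f(X)=\sum_{x\in X}f(x)$ and denote the Euclidean norm of $f$ by $\|f\|$. We call an algorithm
\emph{efficient} if it runs in expected polynomial time.

\paragraph*{Graphs.}
Input graphs have positive edge lengths, and $\dist_G$ is the shortest-path metric. The
diameter of a set of vertices is measured in $\dist_G$. A set is \emph{connected} if it
induces a connected subgraph, and two disjoint sets are \emph{adjacent} if an edge joins
them. We write $N(X)$ for the set of vertices outside $X$ that have a neighbor in $X$. For a
partition $\Pp$ of $V(G)$, the graph $G/\Pp$ has vertex set $\Pp$ and an edge between any two
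adjacent parts. If the parts are connected, it is a minor of $G$.

Every $K_h$-minor-free graph is $\Oh(h\sqrt{\log h})$-degenerate~\cite{Kos,Tho}. The edges of
a $d$-degenerate graph split into $d$ forests, and those of a forest into two star forests.
We may therefore fix an integer $\alpha=\Oh(h^2)$ such that the edges of any
$K_h$-minor-free graph can be efficiently partitioned into $\alpha$ star forests, some
possibly empty.

\paragraph*{Decompositions.}
We use the usual definitions of tree and path decompositions, treewidth, pathwidth, and
treedepth. Treedepth exceeds pathwidth, and an $N$-vertex graph of treewidth $w$ has treedepth
$\Oh((w+1)\log 2N)$. We need three known results. The first is the existence of padded
decompositions.

\begin{theorem}[\cite{KPR,AGGNT}]\label{thm:kpr}
There is $\beta=\Oh(h)$, $\beta\geq1$, with the following property. Given an edge-weighted
$K_h$-minor-free graph and $\Delta>0$, one can efficiently sample a partition of its vertices
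into sets of diameter at most $\Delta$ such that, for every $r\geq0$, each closed ball of
radius $r$ meets more than one part with probability at most $\beta r/\Delta$.
\end{theorem}

The second is a weighted form of the separator theorem of Alon, Seymour, and
Thomas~\cite{AST}. Up to the dependence on $h$, the bound follows from a theorem of Marx,
Pilipczuk, and W\k{e}grzycki~\cite[Theorem~1.2]{MPW}.

\begin{lemma}\label{lem:ast}
Let $Q$ be a $K_h$-minor-free graph and let $p,\omega\colon V(Q)\to\R_{\geq0}$. One can
efficiently find a set $S$ with $p(S)\leq h^{3/2}\|p\|$ such that every component $D$ of
$Q-S$ has $\omega(D)\leq\omega(V(Q))/2$.
\end{lemma}

The third is the partition theorem mentioned in the introduction.

\begin{lemma}[Illingworth, Scott, and Wood~\cite{ISW}]\label{lem:isw}
Given a tree decomposition of a connected $K_h$-minor-free graph $Q$, one can efficiently
find a partition $\mathcal X$ of $V(Q)$ in which every part is a subset of some bag, together
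with a tree decomposition of $Q/\mathcal X$ whose bags have size at most $h-1$.
\end{lemma}

Since we need these two lemmas in algorithmic form, we prove both in Appendix~\ref{app}.

\paragraph*{Metric embeddings.}
A \emph{metric embedding} of $G$ is a pair $(H,\eta)$, where the \emph{host} $H$ is a graph
with nonnegative edge lengths and $\eta\colon V(G)\to V(H)$ does not decrease any distance.
(Edges of length zero can be contracted if desired.) A random metric embedding has
\emph{expected distortion} $t$ if $\Exp\,\dist_H(\eta(u),\eta(v))\leq t\dist_G(u,v)$ for all
$u,v$. By summing along shortest paths, it suffices to check this for adjacent $u,v$.

An \emph{ultrametric} is a metric $\rho$ with $\rho(u,w)\leq\max\{\rho(u,v),\rho(v,w)\}$ for
all $u,v,w$. An ultrametric on $n$ points is realized by an edge-weighted tree with fewer
than $2n$ vertices.

\section{Partitioning tools}\label{sec:part}

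\subsection{Random ultrametrics}

The following standard fact is the only place where $n$ and $\Phi$ enter the treewidth bound.

\begin{lemma}\label{lem:ultra}
For $G$ as in Theorem~\ref{thm:main}, one can efficiently sample an ultrametric
$\rho\geq\dist_G$ such that
$\Exp\,\rho(u,v)\leq\Oh(h\log(2\min\{n,\Phi\}))\cdot\dist_G(u,v)$ for all $u,v$.
\end{lemma}

\begin{proof}
If $n\leq\Phi$, use the embedding of~\cite{FRT}. Otherwise, scale the smallest distance to $1$
and let $L=\lceil\log_2\Phi\rceil$. For $0\leq j<L$, sample a partition $\Pi_j$ from
Theorem~\ref{thm:kpr} with $\Delta=2^j$. For $u\neq v$, put $\rho(u,v)=2^i$, where $i\geq0$ is
least such that no $\Pi_j$ with $j\geq i$ separates $u$ from $v$. This is an ultrametric, and
$\rho\geq\dist_G$. If $\rho(u,v)=2^i$ with $i\geq1$, then $\Pi_{i-1}$ separates $u$ from $v$.
Hence $\Exp\,\rho(u,v)\leq1+2\beta L\dist_G(u,v)$.
\end{proof}

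\subsection{Hierarchies of stars}

A \emph{hierarchy} of a connected graph $G$ is a rooted tree $\Tt$ whose leaves are the
vertices of $G$, whose root is not a leaf, and which satisfies the two conditions below. We
treat a node as the set of leaves below it when we speak of inclusion, disjointness, or
adjacency. Nodes that are not leaves are called \emph{clusters}.
\begin{itemize}[nosep]
\item Every cluster is connected in $G$.
\item Every cluster has a child that is adjacent to all its other children.
\end{itemize}
A cluster may have only one child, and then they are still different nodes. The \emph{height}
of $\Tt$ is the largest number of clusters on a root-to-leaf path. If $G$ is edge-weighted and
$C$ is not the root, then $\reach(C)$ is the diameter of the parent of $C$. A node
\emph{splits} an edge if it contains exactly one of its endpoints.

\begin{lemma}\label{lem:hier}
For $G$ and $\rho$ as in Theorem~\ref{thm:ultra}, one can efficiently sample a hierarchy of
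$G$ with at most $3n$ nodes such that every leaf has reach $0$ and, for every edge $uv$,
\[
\Exp\sum_{C\text{ splits }uv}\reach(C)\leq24\alpha\,\rho(u,v).
\]
\end{lemma}

\begin{proof}
Scale so that the smallest distance is $1$. We maintain a partition of $V(G)$ into clusters.
Initially it consists of the clusters $\{v\}$, each with the leaf $v$ as its only child.

We run phases $i=0,1,2,\ldots$ of $2\alpha$ rounds each, until one cluster remains. In a round
of phase $i$, form the graph on the current clusters in which two clusters are adjacent if
they are joined by an edge $xy$ of $G$ with $\rho(x,y)\leq2^i$. This is a minor of $G$.
Partition its edges into $\alpha$ star forests and pick one of them uniformly at random. For
each star with at least one edge in this forest, merge its clusters into a new cluster whose
children they become.

The result is a hierarchy with at most $3n$ nodes. A cluster created in phase $i$ is connected
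by edges of $\rho$-length at most $2^i$. As $\rho$ is an ultrametric and $\rho\geq\dist_G$,
the cluster has diameter at most $2^i$.

Fix an edge $uv$ and let $j=\lceil\log_2\rho(u,v)\rceil$. From phase $j$ on, a round that
starts with $u$ and $v$ in different clusters merges them with probability at least
$1/\alpha$. Since $(1-1/\alpha)^{2\alpha}\leq1/4$, they are in different clusters at the start
of phase $i\geq j$ with probability at most $4^{j-i}$. This also bounds the expected running
time. A cluster that splits $uv$ receives its parent in a round that starts with $u$ and $v$
in different clusters, and at most two such clusters do so per round. The expected sum is
therefore at most
\[
4\alpha\Bigl(\sum_{0\leq i<j}2^i+\sum_{i\geq j}2^i4^{j-i}\Bigr)
\leq12\alpha\,2^j\leq24\alpha\,\rho(u,v).\qedhere
\]
\end{proof}

\section{Treewidth tools}\label{sec:tw}

The edge lengths of the input play no role in this section. Let $\Tt$ be a hierarchy of a
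connected $K_h$-minor-free graph $G$. A \emph{frontier} is a set of non-root nodes that
partitions $V(G)$.

For a set $\Bb$ of non-root nodes, let $\up\Bb$ be the set of proper ancestors of members of
$\Bb$. A member of $\up\Bb$ is \emph{minimal} if none of its children belongs to $\up\Bb$. The
\emph{portal number} $\pn(\Bb)$ is the number of minimal members of $\up\Bb$. We use the
following immediate properties.
\begin{itemize}[nosep]
\item Choosing a vertex in each minimal member gives a set of $\pn(\Bb)$ vertices that meets
the parent of every member of $\Bb$.
\item $\pn(\Bb)$ is the largest number of pairwise disjoint members of $\up\Bb$. Hence $\pn$
is monotone and subadditive.
\item If $\Tt$ has height at most $k$, then $|\up\Bb|\leq k\pn(\Bb)$.
\end{itemize}
Our goal is Lemma~\ref{lem:frontier}, which finds a random frontier that rarely contains any
given cluster and has a tree decomposition with bags of small portal number.

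\subsection{A single separator}

We first arrange a graph along the line. The length of an interval $I$ is denoted by $|I|$.

\begin{lemma}\label{lem:intervals}
There is $\gamma=h^{\Oh(1)}$, $\gamma\geq1$, with the following property. Given a connected
$K_h$-minor-free graph $Q$ and $\omega\colon V(Q)\to\R_{\geq0}$ with $\omega(V(Q))=1$, one can
efficiently assign a closed interval $I(v)\subseteq\R$ to each vertex $v$ so that:
\begin{enumerate}[label=(\roman*),nosep]
\item intervals of adjacent vertices intersect;
\item $\sum_v|I(v)|^2\leq\gamma^2$;
\item for every $t\in(0,1)$, the vertices with $I(v)\subseteq(-\infty,t)$ have total weight
at most $0.9$, and so do the vertices with $I(v)\subseteq(t,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If some vertex has weight at least $0.1$, give it the interval $[0,1]$ and give all other
vertices the interval $\{0\}$. So assume that all weights are below $0.1$.

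Let $N=|V(Q)|$, $\kappa=h^{3/2}$, and $p_0=0$. For $i=1,\ldots,N$, let $S_i$ be the set given
by Lemma~\ref{lem:ast} for $p_{i-1}$ and $\omega$, and let $p_i=p_{i-1}+\mathbf 1_{S_i}$. Then
\[
\|p_i\|^2=\|p_{i-1}\|^2+2p_{i-1}(S_i)+|S_i|\leq(\|p_{i-1}\|+\kappa)^2+N,
\]
so $\|p_i\|\leq\kappa i+\sqrt{iN}$ by induction. The positive function $x=(p_N+1)/N$ therefore
satisfies $\|x\|\leq\kappa+2$.

Let $s(u,v)$ be the fraction of indices $i$ for which no component of $Q-S_i$ contains both
$u$ and $v$. Every $u$--$v$ path $P$ has $x(V(P))\geq s(u,v)$. For each $u$ we have
$\sum_v\omega(v)(1-s(u,v))\leq1/2$, so the vertices $v$ with $s(u,v)\leq1/4$ have total weight
at most $2/3$.

Form a $K_h$-minor-free graph $Q^+$ as follows. Give each edge $uv$ of $Q$ the length
$(x(u)+x(v))/2$. Attach to each $v$ a pendant vertex $v^*$ by an edge of length $x(v)/2$, and
move the weight of $v$ to $v^*$. For $u\neq v$ we have $\dist_{Q^+}(u^*,v^*)\geq s(u,v)$.
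Thus every set of diameter at most $1/4$ in $Q^+$ has weight at most $2/3+0.1<0.77$.

Apply Theorem~\ref{thm:kpr} to $Q^+$ with $\Delta=1/4$. Let $r=1/(400\beta)$, and call a vertex
\emph{padded} if its ball of radius $r$ lies in one part. Each vertex is padded with
probability at least $0.99$. So with probability at least $1/2$ the padded vertices weigh at
least $0.98$, and we resample until this happens. Take parts in nonincreasing order of the
weight of their padded vertices, until that weight adds up to at least $0.1$. At that point it
is at most $0.77$. Let $A$ consist of the padded vertices in these parts, and $A'$ of the
other padded vertices. Both sets weigh at least $0.1$, and their distance exceeds $r$.

Put $\varphi=\dist_{Q^+}(\cdot,A)/r$, and let $I(v)$ be the interval of length $x(v)/r$
centered at $\varphi(v)$. Then (i) holds, and (ii) holds with $\gamma=400\beta(\kappa+2)$.
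Moreover $\varphi(v^*)\in I(v)$. So $I(v)$ contains $0$ if $v^*\in A$, and it contains a point
larger than $1$ if $v^*\in A'$. This gives (iii).
\end{proof}

A set $\Aa$ of clusters is \emph{closed} if it is nonempty and contains all ancestors of its
members. The \emph{cells} of $\Aa$ are the nodes outside $\Aa$ whose parent is in $\Aa$. They
form a frontier. A \emph{separation} of $\Aa$ is a partition $(\Ll,\Mm,\Rr)$ of its cells into
three possibly empty sets such that no cell of $\Ll$ is adjacent to a cell of $\Rr$. We write
$\bigcup\Ll$ for the set of vertices in cells of $\Ll$.

The next lemma bounds the portal number of $\Mm$ in terms of $|\Aa|$ alone, although the
number of cells is unrestricted.

\begin{lemma}\label{lem:sep}
There is $\sigma=h^{\Oh(1)}$, $\sigma\geq1$, with the following property. Given a closed set
$\Aa$ and a nonzero $\omega\colon V(G)\to\R_{\geq0}$, one can efficiently compute an explicit
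distribution on separations $(\Ll,\Mm,\Rr)$ of $\Aa$ such that:
\begin{enumerate}[label=(S\arabic*),nosep,leftmargin=*]
\item\label{s:bal} $\omega(\bigcup\Ll)$ and $\omega(\bigcup\Rr)$ are always at most
$0.9\,\omega(V(G))$;
\item\label{s:pn} $\pn(\Mm)\leq\sigma\sqrt{|\Aa|}$ always;
\item\label{s:norm} $\sum_C\Prob(C\in\Mm)^2\leq\sigma^2$, where the sum is over the cells.
\end{enumerate}
\end{lemma}

\begin{proof}
Contract every cell, and apply Lemma~\ref{lem:intervals} with the normalized weights of the
cells. For $P\in\Aa$, let $I(P)$ be the union of the intervals of the cells below $P$. It is
an interval because $P$ is connected. For $t\in(0,1)$, let $\Mm_t$ consist of the cells whose
interval contains $t$, and let $\Ll_t$ and $\Rr_t$ consist of the cells whose interval lies to
the left and to the right of $t$. This is a separation satisfying~\ref{s:bal}.

A cluster $P\in\Aa$ is a minimal member of $\up\Mm_t$ exactly when $t$ belongs to
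\[
J(P)=I(P)\setminus\bigcup\{I(P'):P'\in\Aa\text{ is a child of }P\}.
\]
We bound the total measure of these sets. Let $\lambda=\gamma/\sqrt{|\Aa|}$. Call a cell
\emph{long} if its interval is longer than $\lambda$, and \emph{short} otherwise. There are at
most $|\Aa|$ long cells, and their intervals have total length at most $\gamma^2/\lambda$. An
\emph{anchor} of $P$ is a child of $P$ that is a long cell or belongs to $\Aa$. There are at
most $2|\Aa|$ anchors altogether.

The adjacency graph on the children of $P$ has diameter at most $2$, and adjacent children
have intersecting intervals. If $P$ has no anchor, it follows that $|I(P)|\leq3\lambda$.
Otherwise, each short child is joined to an anchor by a path that consists of the anchor and
at most two short children. Every point of its interval is then within distance $2\lambda$ of
the interval of that anchor. Hence the measure of $J(P)$ is at most the total length of the
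intervals of its long children, plus $4\lambda$ per anchor. Summing over $P$ gives
\[
\int_0^1\pn(\Mm_t)\,dt\leq\frac{\gamma^2}{\lambda}+8\lambda|\Aa|+3\lambda|\Aa|
=12\gamma\sqrt{|\Aa|}.
\]
Let $\sigma=24\gamma$. The set of $t\in(0,1)$ for which~\ref{s:pn} holds has measure at least
$1/2$. Choose $t$ uniformly from this set. Then $\Prob(C\in\Mm_t)\leq2|I(C)|$, which
gives~\ref{s:norm}. The separation changes only at endpoints of intervals, so the distribution
can be listed explicitly.
\end{proof}

\subsection{A random frontier}

\begin{lemma}\label{lem:frontier}
Suppose that $\Tt$ has height at most $k$. In expected time polynomial in $k$ and the size of
the input, one can sample a frontier $\Pp$ and a tree decomposition of $G/\Pp$ such that:
\begin{enumerate}[label=(F\arabic*),nosep,leftmargin=*]
\item\label{f:prob} each cluster belongs to $\Pp$ with probability at most $2/k$;
\item\label{f:pn} each bag has portal number at most $\tau=1641\sigma^2k$.
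\end{enumerate}
\end{lemma}

Note that~\ref{f:prob} does not restrict the leaves. The rest of this section proves the
lemma.

\paragraph*{The procedure.}
For every cluster $C$ we keep a global variable $y(C)$, its \emph{exposure}, which is
initially $0$. A cluster is \emph{retired} if $y(C)\geq1/k$. We also keep a global set $\Pp$,
which is initially empty.

The procedure $\decompose(U_0,\Bb_0)$ receives a nonempty set $U_0\subseteq V(G)$ and a set
$\Bb_0\subseteq\Pp$ of nodes that are disjoint from $U_0$ and cover $N(U_0)$. The first call
is $\decompose(V(G),\emptyset)$.
\begin{enumerate}
\item Pick a vertex $v\in U_0$ and add the leaf $v$ to $\Pp$. Let $U=U_0\setminus\{v\}$ and
$\Bb=\Bb_0\cup\{v\}$.
\item Define weights $\omega$ on $V(G)$ as follows. For each cluster $C\subseteq U$, place
weight $y(C)^2$ on one vertex of $C$. For each minimal member of $\up\Bb$, place weight $1/k$
on one of its vertices. The total weight is the \emph{potential} of the call:
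\[
\Psi=\sum_{\text{clusters }C\subseteq U}y(C)^2+\frac{\pn(\Bb)}{k}.
\]
\item For $j=1,\ldots,k$, perform the following round. Let $\Aa_j$ consist of $\up\Bb$ and the
currently retired clusters contained in $U$. Apply Lemma~\ref{lem:sep} to $\Aa_j$ and $\omega$
to obtain a distribution $\Dd_j$. For each cell $C\subseteq U$ of $\Aa_j$ that is a cluster,
increase $y(C)$ by $\frac1k\Prob_{\Dd_j}(C\in\Mm)$.
\item Choose $j\in\{1,\ldots,k\}$ uniformly, and sample $(\Ll,\Mm,\Rr)$ from $\Dd_j$. Let
$\Ss$ be the set of cells in $\Mm$ that are contained in $U$, and add them to $\Pp$. The bag
of this call is $\Bb\cup\Ss$.
\item For each nonempty set $U'$ among $U\cap\bigcup\Ll$ and $U\cap\bigcup\Rr$, call
$\decompose(U',\Bb')$, where $\Bb'$ consists of the members of $\Bb\cup\Ss$ adjacent to $U'$.
\end{enumerate}
The weights $\omega$ stay fixed during Step~3, and Lemma~\ref{lem:sep} is always applied in
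the whole graph $G$.

\paragraph*{Correctness.}
We first check that Step~3 is well defined.

\begin{claim}\label{cl:closed}
Each set $\Aa_j$ is closed, and each of its cells is contained in $U$ or disjoint from $U$.
\end{claim}

\begin{proof}
Let $P$ be a node that meets $U$ but is not contained in it. Being connected, $P$ contains a
vertex of $N(U)$, so it meets some $B\in\Bb$. Since $B$ is disjoint from $U$, the node $P$ is
a proper ancestor of $B$. Thus $P\in\up\Bb\subseteq\Aa_j$, which proves the second assertion.

For the first we use induction over the execution. The set $\up\Bb$ is closed. Let
$C\subseteq U$ be retired and let $P$ be a proper ancestor of $C$. If $P\not\subseteq U$, then
$P\in\Aa_j$ by the above. Otherwise, consider an earlier round in which $y(C)$ was increased.
Incomparable calls have disjoint vertex sets, so this round belongs to the present call or to
an ancestor call. Its sets $\widetilde U,\widetilde\Bb$ thus satisfy
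$P\subseteq U\subseteq\widetilde U$. In that round $C$ was a cell, so $P$ belonged to the
closed set of the round. As $P\subseteq\widetilde U$, it did not belong to
$\up\widetilde\Bb$. Hence $P$ was retired, and so $P\in\Aa_j$.
\end{proof}

By the claim, $U_0$ is partitioned into $\{v\}$, the members of $\Ss$, and the sets $U'$. No
edge joins the two sets $U'$, so $\Bb'$ covers $N(U')$ and the recursive calls are valid.
Every call removes a vertex. So there are at most $|V(G)|$ calls, and the final set $\Pp$ is a
frontier.

The recursion tree with its bags is a tree decomposition of $G/\Pp$. Indeed, a member of $\Pp$
lies in the bag of the call that added it, and it lies in the bag of any other call only if it
lies in the bag of that call's parent. If $C,C'\in\Pp$ are adjacent, then the calls that added
them are comparable, say with $C$ added at or above $C'$. Then $C$ is adjacent to every set
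$U'$ on the way down to the call that added $C'$, so both lie in the bag of that call.

\paragraph*{Properties.}
An exposure is increased only while it is below $1/k$, and by at most $1/k$ at a time. So
$y(C)\leq2/k$ throughout. Fix a cluster $C$. Conditioned on the execution up to Step~4 of a
call, the probability that $C\in\Ss$ equals the increase of $y(C)$ in Step~3 of that call.
Summing over the calls, $\Prob(C\in\Pp)$ equals the expected final value of $y(C)$. This
proves~\ref{f:prob}.

For~\ref{f:pn}, we show that the potential stays bounded.

\begin{claim}\label{cl:potential}
In every call, $\Psi\leq1600\sigma^2$ and $\pn(\Mm)\leq41\sigma^2k$.
\end{claim}

\begin{proof}
The first call has $\Psi=1/k$. Consider a call with $\Psi\leq1600\sigma^2$. We bound
$\pn(\Mm)$ and the potentials of its children.

Let $y_0$ and $y_1$ be the vectors of exposures of the clusters contained in $U$ before and
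after Step~3. By~\ref{s:norm}, each round adds a vector of norm at most $\sigma/k$, so
$\|y_1-y_0\|\leq\sigma$. At most $k^2\|y_1\|^2$ of these clusters are retired. Hence, for
every $j$,
\[
|\Aa_j|\leq k\pn(\Bb)+k^2(\|y_0\|+\sigma)^2\leq k^2(\sqrt\Psi+\sigma)^2\leq(41\sigma k)^2.
\]
Now~\ref{s:pn} gives $\pn(\Mm)\leq41\sigma^2k$.

Consider a child call $(U',\Bb')$, say with $U'\subseteq\bigcup\Ll$. The minimal members of
$\up\Bb'$ are pairwise disjoint, so at most $\pn(\Mm)$ of them belong to $\up\Mm$. Let $b$ be
the number of the others, and let $P$ be one of these. Then $P$ is a proper ancestor of some
$B\in\Bb'$. As $P\notin\up\Mm$, we have $B\notin\Ss$, so $B\in\Bb$ and
$P\in\up\Bb\subseteq\Aa_j$. Thus $P$ is a connected union of cells, none of which is in $\Mm$,
so it lies in $\bigcup\Ll$ or in $\bigcup\Rr$. It contains a neighbor of $U'$, so it lies in
$\bigcup\Ll$. It also contains a minimal member of $\up\Bb$, which received weight $1/k$ in
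Step~2. Different choices of $P$ contain different such members. By~\ref{s:bal},
\[
\sum_{C\subseteq U'}y_0(C)^2+\frac bk\leq\omega\Bigl(\bigcup\Ll\Bigr)\leq0.9\Psi
\leq1440\sigma^2.
\]
Replacing $y_0$ by $y_1$ increases the sum by at most
$2\sigma\|y_0\|+\sigma^2\leq81\sigma^2$. The other child and its descendants do not change
the exposures of clusters inside $U'$. Finally, $\pn(\Bb')\leq b+41\sigma^2k$, and Step~1 of
the child increases the portal number by at most $1$. So the potential of the child is at most
$(1440+81+41)\sigma^2+1\leq1600\sigma^2$.
\end{proof}

Every bag therefore satisfies $\pn(\Bb\cup\Ss)\leq k\Psi+\pn(\Mm)\leq1641\sigma^2k$. This
proves~\ref{f:pn} and completes the proof of Lemma~\ref{lem:frontier}.

\section{Embedding}\label{sec:embed}

We now prove Theorem~\ref{thm:ultra}. It suffices to obtain width $h^{\Oh(1)}k$ with the error
term $768\alpha\,\rho(u,v)/k$, because we can then replace $k$ by $768\alpha k$. We may assume
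that $k<n$, since otherwise $G$ itself is a suitable host.

Sample a hierarchy $\Tt$ from Lemma~\ref{lem:hier}. It may be much higher than $k$, so we cut
it into layers. Choose a residue modulo $k$ uniformly at random, and call a non-root cluster
\emph{forced} if its depth in $\Tt$ has this residue. For a cluster $R$, take the subtree
rooted at $R$ and turn the topmost forced proper descendants of $R$ into leaves. Call the
resulting tree $\Tt_R$, and let $G_R$ be obtained from $G[R]$ by contracting each of these
descendants. Then $G_R$ is a minor of $G$, and $\Tt_R$ is a hierarchy of $G_R$ of height at
most $k$.

\paragraph*{Procedure $\embed$.}
Every vertex of the host $H$ will be a copy of a vertex of $G$, and the length of an edge of
$H$ will be the distance in $G$ between the originals of its endpoints. Some nodes $C$ of
$\Tt$ will be \emph{selected} and given a \emph{portal} $\pi(C)\in V(H)$. We start by
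selecting the root, giving it a copy of an arbitrary vertex as its portal, and calling
$\embed$ on it. For a selected cluster $R$, the call $\embed(R)$ works as follows.
\begin{enumerate}
\item Apply Lemma~\ref{lem:frontier} to $G_R$ and $\Tt_R$, with fresh randomness. This gives a
partition $\Pp_R$ of $R$ into proper descendants of $R$, and a tree decomposition of
$Q_R=G[R]/\Pp_R$. Select all members of $\Pp_R$.
\item Apply Lemma~\ref{lem:isw} to this decomposition to obtain a partition $\mathcal X_R$ of
$\Pp_R$. Each part $X\in\mathcal X_R$ is a subset of a bag. By~\ref{f:pn}, we can choose at
most $\tau$ vertices of $G$ that meet the parent of every member of $X$. Make new copies of
these vertices, for use by $X$ only. For $C\in X$, let $\pi(C)$ be one of these copies whose
original lies in the parent of $C$. Discard unused copies.
\item Add the edge $\pi(C)\pi(R)$ for every $C\in\Pp_R$. Add the edge $\pi(C)\pi(C')$ for
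every edge $CC'$ of $Q_R$ with $\pi(C)\neq\pi(C')$.
\item Call $\embed(C)$ for each $C\in\Pp_R$ that is a cluster of $\Tt$.
\end{enumerate}
Every leaf $v$ is eventually selected, and we set $\eta(v)=\pi(v)$. Since $\reach(v)=0$, this
is a copy of $v$. By the triangle inequality, $(H,\eta)$ is a metric embedding. Each vertex of
$H$ is the portal of some node, so $|V(H)|\leq3n$. There are $\Oh(n)$ calls, so the
construction is efficient.

\paragraph*{Properties.}
We bound the width first, and then the probability that a cluster is selected.

\begin{claim}\label{cl:width}
One can efficiently construct a tree decomposition of $H$ of width at most $(h-1)\tau$.
\end{claim}

\begin{proof}
For each selected cluster $R$, take the tree decomposition of $Q_R/\mathcal X_R$ from
Lemma~\ref{lem:isw}. In every bag, replace each part $X$ by the portals of its members, and
add $\pi(R)$. The bags now have size at most $(h-1)\tau+1$, and they cover all edges added in
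Step~3 of $\embed(R)$. The only vertex in these bags that was not created in Step~2 of this
call is $\pi(R)$. If $R\in\Pp_{R'}$, join one bag made for $R$ to a bag made for $R'$ that
contains $\pi(R)$. This yields a tree decomposition of $H$.
\end{proof}

\begin{claim}\label{cl:select}
Conditioned on $\Tt$, each non-root cluster is selected with probability at most $16/k$.
\end{claim}

\begin{proof}
A non-root cluster $C$ is forced with probability $1/k$. Fix a residue for which it is not
forced. Let $R_0$ be the nearest ancestor of $C$ that is forced or is the root, and let
$R_0,R_1,\ldots,R_j=C$ be the path down to $C$. Then $j<k$. Let $q_i$ be the probability that
$R_i$ is selected.

For $i\geq1$, the node $R_i$ can be selected only in a call $\embed(R_{i'})$ with
$0\leq i'<i$, and it is a cluster of $\Tt_{R_{i'}}$. By~\ref{f:prob},
$q_i\leq\frac2k\sum_{i'<i}q_{i'}$. It follows that
$\sum_{i'\leq i}q_{i'}\leq(1+2/k)^i\leq e^2$, and so $q_j\leq2e^2/k<15/k$.
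\end{proof}

Fix an edge $uv$ of $G$, and let $R$ be the lowest selected node that contains both $u$ and
$v$. Let $u=C_0,C_1,\ldots,C_a$ be the selected proper descendants of $R$ that contain $u$,
listed from the bottom up. Define $v=C'_0,\ldots,C'_b$ in the same way. All these nodes split
$uv$, and $C_aC'_b$ is an edge of $Q_R$. Hence consecutive terms of
\[
\pi(C_0),\pi(C_1),\ldots,\pi(C_a),\pi(C'_b),\ldots,\pi(C'_1),\pi(C'_0)
\]
are equal or adjacent in $H$. The original of $\pi(C_i)$ is within distance $\reach(C_i)$ of
$u$, and the original of $\pi(C'_i)$ is within distance $\reach(C'_i)$ of $v$. Therefore
\[
\dist_H(\eta(u),\eta(v))\leq\dist_G(u,v)+
2\sum_{\substack{C\text{ selected}\\ C\text{ splits }uv}}\reach(C).
\]
Leaves contribute nothing to the sum. By Claim~\ref{cl:select} and Lemma~\ref{lem:hier}, the
last term has expectation at most
$2\cdot\frac{16}{k}\cdot24\alpha\,\rho(u,v)=768\alpha\,\rho(u,v)/k$. Together with
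Claim~\ref{cl:width}, this proves Theorem~\ref{thm:ultra}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Sample $\rho$ from Lemma~\ref{lem:ultra}, and let $D=\Oh(h\log(2\min\{n,\Phi\}))$, with
$D>1$, be the bound on its expected distortion. If $\eps\geq D$, output a tree that realizes
$\rho$. Otherwise, apply Theorem~\ref{thm:ultra} with $k=\lceil D/\eps\rceil\leq2D/\eps$.
Averaging over $\rho$, every edge $uv$ satisfies
\[
\Exp\,\dist_H(\eta(u),\eta(v))\leq(1+D/k)\dist_G(u,v)\leq(1+\eps)\dist_G(u,v).\qedhere
\]
\end{proof}

\section{Lower bounds}\label{sec:lower}

Both parts of Theorem~\ref{thm:lower} follow from one lemma, in which the host is allowed to
shrink long distances. Let $m\geq100$ be a power of $100$, let $\Gamma$ be the unweighted
$m\times m$ grid, and let $\eps\geq1/m$. A \emph{scale} is a power $s$ of $100$ with
$\max\{100,1/\eps\}\leq s\leq m$. Let $\Lambda\geq1$ be the number of scales.

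\begin{lemma}\label{lem:lower}
Let $H$ be an edge-weighted graph with $V(\Gamma)\subseteq V(H)$. Suppose that
\[
\dist_H(u,v)\geq\min\{\dist_\Gamma(u,v),10^4\eps m\}\quad\text{for all }u,v\in V(\Gamma),
\]
and that $\sum_{uv\in E(\Gamma)}(\dist_H(u,v)-1)\leq2\eps m^2$. Then $H$ has treewidth
$\Omega(\Lambda/\eps)$. If $\eps\leq1$, then $H$ has pathwidth $\Omega(\Lambda^2/\eps)$.
\end{lemma}

\begin{proof}
If $\eps\geq\Lambda/10^6$, both claims follow from the fact that $H$ has an edge. So assume
that $\eps<\Lambda/10^6$.

List the nonnegative numbers $\dist_H(u,v)-1$, for $uv\in E(\Gamma)$, as
$x_1\geq x_2\geq\cdots$. For a scale $s$, put $a_s=m^2/(1000s)$ and
$r_s=1+x_{\lceil a_s\rceil}$. The intervals $(a_s/2,a_s]$ are pairwise disjoint, and
$x_{\lceil t\rceil}\geq r_s-1$ on the interval of $s$. Integrating $x_{\lceil t\rceil}$ gives
$\sum_s(r_s-1)a_s/2\leq2\eps m^2$. Since also $\sum_s1/s\leq2\eps$, we obtain
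\begin{equation}\label{eq:sum}
\sum_s\frac{r_s}{s}\leq4002\eps.
\end{equation}
Call a scale \emph{good} if $r_s\leq s/100$. By~\eqref{eq:sum}, at least $\Lambda/2$ scales
are good.

For a good scale $s$, tile $\Gamma$ with $s\times s$ blocks. Call an edge $uv$ of $\Gamma$
\emph{stretched} if $\dist_H(u,v)>r_s$, and call a block \emph{clean} if it contains at most
$s/100$ stretched edges. Fewer than $a_s$ edges are stretched, so at least $90\%$ of the
blocks are clean. For each $z\in V(H)$, fix a grid vertex $g(z)$ that is nearest to $z$ in
$H$.

\begin{claim}\label{cl:block}
Let $B$ be a clean block of a good scale $s$, and let $v\in B$. Let $Z\subseteq V(H)$ be such
that each component of $H-Z$ contains at most $\frac34s^2$ vertices of $B$. Then at least
$0.006\,s/r_s$ vertices $z\in Z$ satisfy $0.08s<\dist_\Gamma(g(z),v)<3s$.
\end{claim}

\begin{proof}
A \emph{line} is a row or a column of $B$. It is \emph{intact} if its vertices lie in a single
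component of $H-Z$. If some column is intact, then all intact rows lie in its component, so at
most $3s/4$ rows are intact. In either case there are $s/4$ parallel lines that are not
intact. Discard those that contain a stretched edge, at most $0.01s$ of them. Discard also
those within distance $s/10$ of $v$, at most $s/5+1\leq0.21s$ of them. At least $0.03s$ lines
remain.

Each remaining line has an edge $uu'$ such that a shortest $u$--$u'$ path in $H$ contains some
$z\in Z$. Then $\dist_H(z,u)\leq r_s$, and so $\dist_H(g(z),u)\leq2r_s$. By~\eqref{eq:sum} we
have $2r_s<10^4\eps m$, hence $\dist_\Gamma(g(z),u)\leq2r_s\leq0.02s$. As
$s/10<\dist_\Gamma(u,v)<2s$, the vertex $z$ satisfies the stated inequalities. A given $z$
arises from at most $4r_s+1\leq5r_s$ of the parallel lines, which proves the claim.
\end{proof}

For treewidth, \eqref{eq:sum} gives a good scale with $r_s/s\leq8004\eps/\Lambda$. Take a
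clean block $B$ of this scale. Every tree decomposition of $H$ has a bag $Z$ such that each
component of $H-Z$ contains at most half of $B$. By Claim~\ref{cl:block},
$|Z|=\Omega(\Lambda/\eps)$.

For pathwidth, fix a path decomposition of $H$, and for each grid vertex $v$ a bag $Z_v$
containing it. Order the grid vertices by the positions of these bags, breaking ties
arbitrarily. The grid vertices of a component of $H-Z_v$ either all precede $v$ or all follow
$v$. So if the block of $v$ at a good scale is clean, and $v$ lies in the middle half of that
block in this order, then Claim~\ref{cl:block} applies to $Z_v$. For a uniformly random $v$,
this happens with probability at least $0.45$ at each good scale. The ranges $(0.08s,3s)$ are
pairwise disjoint, so different scales count different vertices of $Z_v$. By the
Cauchy--Schwarz inequality and~\eqref{eq:sum},
\[
\Exp|Z_v|\geq0.45\cdot0.006\sum_{s\text{ good}}\frac{s}{r_s}
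\geq0.0027\cdot\frac{(\Lambda/2)^2}{4002\eps}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The grid has fewer than $2m^2$ edges. So an embedding with expected distortion $1+\eps$
satisfies the second hypothesis of Lemma~\ref{lem:lower} with positive probability. For
$\eps\leq1$ we have $\Lambda\geq\max\{1,\log_{100}(\eps m)\}$, which proves~(b).

For~(a) with $\eps>1$, take the grid $\Gamma$ with $m$ the largest power of $100$ not
exceeding $\Phi/2$. Then $\Lambda=\log_{100}m=\Omega(\log\Phi)$.

For~(a) with $\eps\leq1$, let $m$ be the largest power of $100$ with $10^4\eps m\leq\Phi$.
Then $m\geq100$ and $\eps m>\Phi/10^6\geq1$. Add to $\Gamma$ one vertex, joined to all others
by edges of length $5000\eps m$. The resulting graph is $K_6$-minor-free and has aspect ratio
at most $\Phi$. The distance between grid vertices $u,v$ in it is
$\min\{\dist_\Gamma(u,v),10^4\eps m\}$. So Lemma~\ref{lem:lower} applies, with
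$\Lambda=\Omega(\log\Phi)$.
\end{proof}

\section{An algorithmic application}\label{sec:app}

\begin{proof}[Proof of Corollary~\ref{cor:mst}]
Assume that $q\geq2$, and let $T$ be an optimal tree; it has exactly $q$ vertices. By trying
all possibilities, we may assume that we know a vertex $r$ of $T$ and the length $\lambda$ of
its longest edge. Delete all edges longer than $\lambda$, and raise all lengths below
$\eps\lambda/q$ to this value. The length of $T$ grows by a factor of at most $1+\eps$. Then
keep only the ball of radius $q\lambda$ around $r$. This ball contains $T$ and induces a
connected graph of aspect ratio at most $2q^2/\eps$.

Theorem~\ref{thm:main} gives an embedding $(H,\eta)$ of this graph and a tree decomposition of
width $w=\Oh_h(\eps^{-1}\log(q/\eps))$. Find a shortest connected subgraph of $H$ that contains
at least $q$ vertices of the image of $\eta$. This takes time $2^{\Oh(w)}n^{\Oh(1)}$, using
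the Steiner tree algorithm of~\cite{BCKN} with its states also indexed by the number of image
vertices used. The subgraph is no longer than $\sum_{uv\in E(T)}\dist_H(\eta(u),\eta(v))$, so
its expected length is at most $(1+\eps)^2$ times the optimum.

Replace each of its edges by a shortest path between the originals of the endpoints, and take
a spanning tree of the union. This is a feasible solution of no greater length. Rescaling
$\eps$ finishes the proof.
\end{proof}

\appendix
\section{Proofs of the tools on graphs with an excluded minor}\label{app}

\subsection{Proof of Lemma~\ref{lem:ast}}

We follow the argument of~\cite{AST}, with $p$ in place of cardinality. If $p=0$, take
$S=V(Q)$. Otherwise let $r=\sqrt h\,\|p\|$. We first show the following.

\medskip\noindent
$(*)$ Let $D\subseteq V(Q)$ be connected and let $A_1,\ldots,A_q\subseteq D$ be nonempty, with
$0\leq q<h$. One can efficiently find $Y\subseteq D$ with $p(Y)\leq r$ such that either $Y$ is
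nonempty, connected, and meets every $A_i$, or no component of $Q[D\setminus Y]$ meets every
$A_i$.
\medskip

Take copies $J_0,\ldots,J_q$ of $Q[D]$. For $v\in A_i$, join the copies of $v$ in $J_{i-1}$
and $J_i$. Let $\delta(w)$ be the least total $p$-value of the vertices of a path from $J_0$
to $w$. If some $w$ in $J_q$ has $\delta(w)\leq r$, let $Y$ be the projection of the
corresponding path to $D$. Otherwise, for every $t\in(0,r]$ the set
$\{w:\delta(w)-p(w)<t\leq\delta(w)\}$ meets all paths from $J_0$ to $J_q$. Its $p$-value,
averaged over $t$, is at most $h\|p\|^2/r=r$. Let $Y$ be the projection of the cheapest such
set. A component of $Q[D\setminus Y]$ that met every $A_i$ would give a path from $J_0$ to
$J_q$ avoiding that set. This proves $(*)$.

Call a set \emph{heavy} if its $\omega$-weight exceeds $\omega(V(Q))/2$. If $Q$ has no heavy
component, take $S=\emptyset$. Otherwise we maintain a heavy connected set $D$ and connected
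sets $B_1,\ldots,B_q$ that are disjoint from $D$ and pairwise disjoint and adjacent. We require
that $N(D)\subseteq\bigcup_iB_i$ and that $p(N(D)\cap B_i)\leq r$ for all $i$. Initially $D$
is the heavy component and $q=0$.

In each step, first drop the sets $B_i$ not adjacent to $D$. The remaining sets and $D$ form a
clique minor, so $q\leq h-2$. Apply $(*)$ with $A_i=N(B_i)\cap D$. If $Q[D\setminus Y]$ has no
heavy component, output $S=N(D)\cup Y$, which has $p(S)\leq(h-1)r$. Otherwise let $D'$ be the
heavy component.

In the first outcome of $(*)$, set $B_{q+1}=Y$ and replace $D$ by $D'$. In the second outcome,
$D'$ misses some $A_i$. Let $B'$ be the component of $Q[B_i\cup(D\setminus D')]$ containing
$B_i$, and let $D''$ be the component of $Q[D\setminus B']$ containing $D'$. No vertex of
$D''\setminus D'$ has a neighbor in $B'$, and all neighbors of $D'$ in $B'$ lie in $Y$. So we
may replace $B_i$ by $B'$ and $D$ by $D''$. Note that $A_i\subseteq B'$. In both outcomes $D$
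shrinks, so the process ends within $|V(Q)|$ steps.\qed

\subsection{Proof of Lemma~\ref{lem:isw}}

We follow the argument of~\cite{ISW}. A recursive call receives a connected set $D$ of
vertices not yet assigned to parts, and pairs $(B_1,X_1),\ldots,(B_q,X_q)$. The sets $B_i$ are
connected, disjoint from $D$, and pairwise disjoint and adjacent. The sets $X_i$ are parts
created earlier. We require that $N(D)\subseteq\bigcup_iB_i$ and that
$N(D)\cap B_i\subseteq X_i$ for all $i$. Initially $D=V(Q)$ and $q=0$.

Drop the pairs with $B_i$ not adjacent to $D$, so that $q\leq h-2$, and let
$A_i=N(B_i)\cap D$. Call a nonempty connected subset of $D$ \emph{full} if it meets every
$A_i$. The call creates one nonempty part $Y\subseteq D$ and recurses on each component $D'$
of $Q[D\setminus Y]$. There are two cases.

Suppose first that some bag meets all full sets. Let $Y$ be an inclusion-minimal subset of
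this bag that meets all full sets. Then $Y\subseteq D$, and $Y\neq\emptyset$ because $D$ is
full. Each component $D'$ misses some $A_i$. By minimality, every $y\in Y$ lies in a full set
that avoids $Y\setminus\{y\}$. So $y\in A_i$, or $y$ has a neighbor in a component of
$Q[D\setminus Y]$ that meets $A_i$. Hence the union $B'$ of $B_i$, $Y$, and all components
meeting $A_i$ is connected. It is disjoint from $D'$, and $N(D')\cap B'\subseteq Y$. Recurse
on $D'$ with $(B_i,X_i)$ replaced by $(B',Y)$.

Otherwise, for each node of the given decomposition, some component of $Q[D]$ minus its bag is
full. Let the node point to its neighbor in the direction of that component. Some edge of the
tree is pointed along from both ends. The intersection of its two bags then avoids two full
sets $F_1,F_2$ and separates them. Let $Y$ be an inclusion-minimal subset of this intersection
that separates $F_1$ from $F_2$ in $Q[D]$. It is nonempty because $D$ is connected. Let
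$D_1,D_2$ be the components of $Q[D\setminus Y]$ containing $F_1,F_2$. By minimality, every
vertex of $Y$ has a neighbor in both. For each component $D'$, choose $j$ with $D_j\neq D'$,
and recurse on $D'$ with the additional pair $(D_j\cup Y,Y)$. The set $D_j\cup Y$ is
connected, and it is adjacent to every $B_i$ because $D_j$ is full.

In both cases $Y$ is a subset of a bag. Give the call the bag $\{X_1,\ldots,X_q,Y\}$, which
has at most $h-1$ elements. Every part passed to a child call lies in this bag. Every edge
from $Y$ to a part created earlier ends in $N(D)\subseteq\bigcup_iX_i$. So these bags form a
tree decomposition of $Q/\mathcal X$ on the recursion tree. There are at most $|V(Q)|$ calls,
and each takes polynomial time.\qed

\end{document}
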